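# A proximal space-time HWI inequality and a kinetic Gross theorem for semiconvex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Lu recently proved a space-time HWI inequality for kinetic equations with a potential satisfying $\nabla^2U\succeq-\kappa\,\mathrm{Id}$. It gives a space-time logarithmic Sobolev inequality (LSI) and entropy decay when $\kappa$ is smaller than the Talagrand constant. We show that their inequality is the case $\lambda=0$ of a family in which the curvature $-\kappa$ is replaced by $\lambda-\kappa$. This removes the smallness condition. For every $\kappa$, a spatial LSI with constant $\rho$ implies a space-time LSI with constants of optimal order. It also implies hypercontractivity of underdamped Langevin dynamics at every positive time and, at the best friction, entropy decay at the optimal dimension-free rate $\rho/\sqrt{\rho+\kappa}$. Conversely, each of these properties implies the spatial LSI.

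## 1. Setting and previous results

Throughout, $U\in C^\infty(\mathbb R^d)$ satisfies $\nabla^2U\succeq-\kappa\,\mathrm{Id}$, and $\mu_x\propto e^{-U}dx$ is a probability measure with finite second moment. We take $\kappa\ge0$, except that Theorem 1 and the results quoted in Section 3 hold for every real $\kappa$. No upper Hessian bound is assumed. The symbols $\lesssim$ and $\asymp$ hide universal constants.

Let $\mu=\mu_x\otimes\mathcal N(0,\mathrm{Id})$ and
$$\mathcal L_a=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad \nabla_v^*F=-\operatorname{div}_vF+v\cdot F,\qquad \mathcal L_s=-\nabla_v^*\nabla_v .$$
The Langevin process with friction $\gamma>0$ has generator $\mathcal L_a+\gamma\mathcal L_s$ and Markov semigroup $P_t$. The adjoint $\mathcal P_t$ of $P_t$ in $L^2(\mu)$ evolves densities relative to $\mu$. For such a density, put
$$\operatorname{Ent}(g)=\int g\log g\,d\mu,\qquad I_v(g)=4\int|\nabla_v\sqrt g|^2d\mu .$$

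For a probability measure $n$ on $\mathbb R^d$, let $S(n)$ and $I_x(n)$ be its entropy and Fisher information relative to $\mu_x$. We say that **LSI($\rho$)** holds if $S\le I_x/(2\rho)$. By density, it suffices to check this for $n=f^2\mu_x$ with $f\in C_c^\infty$. If $n,\sigma$ have finite second moments and $n$ is absolutely continuous, we write $\xi_{n,\sigma}(x)=x-T_{n,\sigma}(x)$, where $T_{n,\sigma}$ is the Brenier map from $n$ to $\sigma$.

An **admissible path** is a narrowly continuous family of probability measures $\nu_t=g_t\mu$, $0\le t\le T$, together with a vector field $A_t(x,v)$, such that:

- $\nu_0$ has finite entropy and finite second moment;
- $(\partial_t+\mathcal L_a)g=\nabla_v^*(gA)$ in distributions;
- $a_t:=\int|A_t|^2d\nu_t$ and $i_t:=I_v(g_t)$ are integrable on $[0,T]$.

These are exactly the paths considered in [1]. Let $n_t$ be the position marginal of $\nu_t$, and set
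$$H_t=\operatorname{Ent}(g_t),\qquad S_t=S(n_t),\qquad E_t=H_t-S_t\ge0 .$$
Brackets $\langle\cdot\rangle$ denote averages over $[0,T]$. The action $\mathcal A_T$ is the infimum of $\langle a\rangle$ over all fields $A$ driving $g$. Finally,
$$\mathsf W_v^2=\Big\langle\int W_2^2\big(\nu_t(dv\mid x),\mathcal N(0,\mathrm{Id})\big)\,dn_t(x)\Big\rangle .$$

**Previous results.**

- Villani [9] proved entropy decay under an LSI and a bounded Hessian. Cattiaux, Guillin, Monmarché and Zhang [10] allow controlled Hessian growth under a stronger, weighted LSI.
- For convex $U$ satisfying LSI($\rho$) and growth conditions, Lu [2] obtained the entropy decay rate $\sqrt\rho$.
- For convex $U$ with controlled Hessian growth, Li and Lu [3] proved a space-time LSI, and hypercontractivity after a time of order $\rho^{-1/2}$. They left open a converse from hypercontractivity to the space-time LSI.
- Li and Lu [1] proved the space-time HWI inequality, which is (2) below with $\lambda=0$. Their consequences assume Talagrand's inequality $W_2^2(\cdot,\mu_x)\le2S/\rho_{\rm T}$ with $\alpha:=1-\kappa/\rho_{\rm T}>0$. They then obtain a space-time LSI and
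$$\operatorname{Ent}(\mathcal P_tg)\le\exp\big(-c\alpha^2\min\{\rho_{\rm T}\gamma t^3,\gamma t,\rho_{\rm T}t/\gamma\}\big)\operatorname{Ent}(g).$$
- The exponential entropy bounds for randomized Hamiltonian Monte Carlo in [4] and [5] similarly require $\kappa<\rho$ and $\kappa<\rho_{\rm T}$, respectively.
- For arbitrary $\kappa$, Cao, Lu and Wang [7] obtained an $L^2$ rate of order $m\gamma/(\gamma^2+m+\kappa)$, where $m$ is the spectral gap of $\mu_x$; see [8] for recent explicit constants. Under an LSI, Lu and Luo [6] proved decay of the Rényi divergence of order 2, at a rate that depends on the initial divergence.

The condition $\kappa<\rho_{\rm T}$ forces $\kappa\operatorname{Var}_{\mu_x}(x_1)<1$. It therefore excludes, for example, pronounced double wells.

## 2. New results

We transport $n_t$ to its own proximal point, instead of to equilibrium. For $\lambda\ge0$, define
$$M_\lambda(n)=\min_\sigma\Big\{S(\sigma)+\frac\lambda2W_2^2(n,\sigma)\Big\},$$
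where $\sigma$ ranges over probability measures with finite second moment. Let $J_\lambda n$ be the unique minimizer (Lemma 8). This is one step of the Jordan–Kinderlehrer–Otto scheme [11]. Note that $J_0n=\mu_x$ and $M_0=0$.

**Theorem 1 (proximal space-time HWI inequality).** Fix $\lambda\ge0$. Along an admissible path, put
$$\sigma_t=J_\lambda n_t,\qquad w_t=W_2(n_t,\sigma_t),\qquad C_t=\int v\cdot\xi_{n_t,\sigma_t}\,d\nu_t .$$
Then $C$ is continuous on $[0,T]$, $\frac d{dt}M_\lambda(n_t)=\lambda C_t$, and in $\mathcal D'(0,T)$,
$$C_t'+H_t-M_\lambda(n_t)+\frac{\lambda-\kappa}2w_t^2\le3E_t+\int A_t\cdot\xi_{n_t,\sigma_t}\,d\nu_t. \tag{1}$$
Consequently, with $\mathsf W^2=\langle w^2\rangle$,
$$\big\langle H-M_\lambda(n)\big\rangle\le\frac{C_0-C_T}T+\mathsf W\sqrt{\mathcal A_T}-\frac{\lambda-\kappa}2\mathsf W^2+3\mathsf W_v\sqrt{\langle i\rangle}-\frac32\mathsf W_v^2. \tag{2}$$
Under LSI($\rho$), the left side of (2) is at least $\frac{\rho}{\rho+\lambda}\langle H\rangle$.

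For $\lambda=0$, (2) is [1, Theorem 1.1]. For $\lambda>\kappa$, the transport term has the favourable sign, however nonconvex $U$ is. From now on, write
$$\omega=\sqrt{\rho+\kappa}.$$

**Theorem 2 (space-time LSI).** Assume LSI($\rho$). For every $T>0$, every $\varepsilon\in(0,1]$ and every admissible path,
$$\langle H\rangle\le\frac{1+\varepsilon}{2\rho}\,\mathcal A_T+\frac1\rho\Big(\frac{19(\rho+\kappa)}\varepsilon+\frac{132}{\varepsilon^2T^2}\Big)\langle i\rangle .$$

On paths independent of $t$ and $v$, letting $\varepsilon\to0$ returns LSI($\rho$) with no loss in the constant.

**Theorem 3 (hypercontractivity and decay).** Assume LSI($\rho$), let $\gamma>0$, and set
$$\Lambda=\frac{2\rho\gamma}{(\gamma+2\omega)^2},\qquad\Gamma=\gamma+\frac\omega4,\qquad\psi(t)=\Lambda\int_0^t(1-e^{-\Gamma s/4})^2ds .$$
For all $t>0$ and $p>1$,
$$\|\mathcal P_tf\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)},\qquad q-1=e^{\psi(t)}(p-1). \tag{3}$$
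For every probability density $g$ and every $q>1$, with $R_q(g)=\frac q{q-1}\log\|g\|_q$,
$$\operatorname{Ent}(\mathcal P_tg)\le e^{-\psi(t)}\operatorname{Ent}(g),\qquad R_q(\mathcal P_tg)\le\frac q{q-1+e^{\psi(t)}}R_q(g). \tag{4}$$
Moreover,
$$e^{-\psi(t)}\le4e^{-\Lambda t},\qquad\psi(t)\asymp\frac{\rho\gamma t}{\gamma^2+\rho+\kappa+t^{-2}}. \tag{5}$$

At $\gamma=2\omega$ the rate is $\Lambda=\rho/(4\sqrt{\rho+\kappa})$. As $\gamma\to\infty$ we have $\gamma\Lambda\to2\rho$, which is Gross's sharp overdamped rate [12].

Under the hypotheses of [1], the classical HWI inequality [13] gives LSI($\rho$) with $\rho=\alpha^2\rho_{\rm T}/4$, and then $\rho+\kappa\le\rho_{\rm T}$. So Theorems 2 and 3 contain [1, Theorem 5.2 and Corollary 6.3], up to universal constants.

**Theorem 4 (kinetic Gross theorem).** The following are equivalent.

- (a) LSI($\rho$) holds for some $\rho>0$.
- (b) For some $T,K>0$, all admissible paths on $[0,T]$ satisfy $\langle H\rangle\le K(\mathcal A_T+\langle i\rangle)$.
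- (c) $\|\mathcal P_t\|_{p\to q}\le1$ for some $\gamma,t>0$ and $1<p<q<\infty$.
- (d) For some $\gamma,t>0$ and $\delta\in(0,1)$, all densities satisfy $\operatorname{Ent}(\mathcal P_tg)\le(1-\delta)\operatorname{Ent}(g)$.

More precisely, (d) implies LSI($\rho$) with $\rho=\delta\kappa/\sinh^2(\sqrt\kappa\,t)$, read as $\delta/t^2$ when $\kappa=0$.

The implication (c)⇒(b) is the converse left open in [3].

**Theorem 5 (optimality).** Fix $\rho>0$ and $\kappa\ge0$. Let $\mathcal U$ be the class of smooth potentials on $\mathbb R$ satisfying $U''\ge-\kappa$ and LSI($\rho$).

- (i) If $\langle H\rangle\le K_1\mathcal A_T+K_2\langle i\rangle$ for all $U\in\mathcal U$ and all admissible paths on $[0,T]$, then $K_1\ge1/(2\rho)$ and $K_2\gtrsim(\rho+\kappa+T^{-2})/\rho$.
- (ii) If $1<p<q<\infty$ and $\|\mathcal P_t\|_{p\to q}\le1$ for all $U\in\mathcal U$, then $\frac1p-\frac1q\lesssim\psi(t)$.
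- (iii) There are $U\in\mathcal U$ and a density $g$ with $0<\operatorname{Ent}(g)<\infty$ such that $\operatorname{Ent}(\mathcal P_tg)\ge\frac12\operatorname{Ent}(g)$ for all $\gamma>0$ and all $t\le c\sqrt{\rho+\kappa}/\rho$. Here $c>0$ is universal.

For conjugate exponents, (3) gives $\frac1p-\frac1q=\tanh(\psi(t)/4)$. Thus $\psi$ has the optimal order in all of $\rho,\kappa,\gamma,t$ in the range $\psi\le1$. By (iii), the entropy rate at $\gamma=2\omega$ has the best order attainable with any friction. We do not claim that the entropy rate alone is optimal at each fixed small friction.

The method also applies to Hamiltonian Monte Carlo.

**Corollary 6.** Assume LSI($\rho$). Let $n_t$ be the position law of the Hamiltonian flow started from $n_0\otimes\mathcal N(0,\mathrm{Id})$. For every $T>0$,
$$S\Big(\frac1T\int_0^Tn_t\,dt\Big)\le\Big(1-\frac\rho{6(\rho+\kappa)+8\pi^2T^{-2}}\Big)S(n_0).$$

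The current $C_t$ for $\lambda=0$ is due to Lu [2]. Our modification is a nonlinear analogue of the resolvent in the Dolbeault–Mouhot–Schmeiser corrector [14]. Moreau envelopes also serve as Lyapunov functions in weakly convex optimization [15].

## 3. Quoted results

Besides classical facts, we use two results of Li and Lu. Neither restricts the size of $\kappa$.

**Fixed-target comparison** [1, Theorem 4.1]. Along an admissible path, $\nu_t$ is $W_2$-continuous on $[0,T]$. The entropy $H$ is finite and absolutely continuous, with
$$H_t'=\int A_t\cdot\nabla_v\log g_t\,d\nu_t. \tag{6}$$
Fix $\sigma$ with finite second moment and $S(\sigma)<\infty$. Then $D(t)=\frac12W_2^2(n_t,\sigma)$ is $C^1$ on $[0,T]$, with $D'(t)=\int v\cdot\xi_{n_t,\sigma}\,d\nu_t$. In $\mathcal D'(0,T)$,
$$D''+H_t-S(\sigma)-\kappa D\le3E_t+\int A_t\cdot\xi_{n_t,\sigma}\,d\nu_t. \tag{7}$$

**Langevin paths** [1, Proposition 4.8 and its proof]. The Langevin process does not explode and preserves $\mu$. Both semigroups are strongly continuous on $L^1(\mu)$. If $g\mu$ has finite entropy and second moment, then $g_t=\mathcal P_tg$ is admissible, with $A=-\gamma\nabla_v\log g_t$ and $H_t+\gamma\int_0^ti_s\,ds=H_0$.

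We also use the Gaussian transport, logarithmic Sobolev and HWI inequalities, applied conditionally on $x$ (see [1, Section 2]):
$$\Big|\int v\cdot\xi(x)\,d\nu_t\Big|\le\|\xi\|_{L^2(n_t)}\sqrt{2E_t},\qquad2E_t\le i_t,\qquad\langle E\rangle\le\mathsf W_v\sqrt{\langle i\rangle}-\tfrac12\mathsf W_v^2. \tag{8}$$

Finally, let $n=r\mu_x$ have finite entropy, Fisher information and second moment. The **static path** $g_t(x,v)=r(x)$ is admissible with $A=\nabla\log r$. It has $H=S(n)$, $a=I_x(n)$ and $i=E=0$.

## 4. Proof of Theorem 1

**Lemma 7.** Suppose the laws of random vectors $(X_k,B_k)\in\mathbb R^{2d}$ converge in $W_2$ to the law of $(X,B)$. Suppose the laws $n_k$ of $X_k$ and $n$ of $X$ are absolutely continuous. If $\sigma_k\to\sigma$ narrowly and $W_2(n_k,\sigma_k)\to W_2(n,\sigma)<\infty$, then
$$\mathbb E[B_k\cdot\xi_{n_k,\sigma_k}(X_k)]\to\mathbb E[B\cdot\xi_{n,\sigma}(X)].$$

*Proof.* Put $Y_k=T_{n_k,\sigma_k}(X_k)$. The laws of $(X_k,B_k,Y_k)$ are tight. In any limit point, the first and third coordinates couple $n$ and $\sigma$ with cost at most $W_2^2(n,\sigma)$, by lower semicontinuity. By uniqueness of the optimal plan, the limit is the law of $(X,B,T_{n,\sigma}(X))$.

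The variables $|B_k|^2$ are uniformly integrable, and $X_k-Y_k$ is bounded in $L^2$. By Cauchy–Schwarz, $B_k\cdot(X_k-Y_k)$ is uniformly integrable. So its expectation converges. ∎

**Lemma 8.** Let $\lambda>0$. The minimizer $J_\lambda n$ exists and is unique. If $n_k\to n$ in $W_2$ and these measures are absolutely continuous, then $J_\lambda n_k\to J_\lambda n$ in $W_2$ and $S(J_\lambda n_k)\to S(J_\lambda n)$.

*Proof.* The entropy $S$ is strictly convex under mixtures and has narrowly compact sublevel sets. The function $W_2^2$ is convex under mixtures and jointly narrowly lower semicontinuous. This gives existence and uniqueness.

Write $\sigma_k=J_\lambda n_k$ and $\sigma=J_\lambda n$. Using $\sigma$ as a competitor gives $\limsup M_\lambda(n_k)\le M_\lambda(n)$. So $(\sigma_k)$ is tight, and every limit point is a minimizer for $n$. Hence $\sigma_k\to\sigma$ narrowly.

Both summands of $M_\lambda(n_k)$ are lower semicontinuous along this sequence. The upper bound on their sum therefore forces $S(\sigma_k)\to S(\sigma)$ and $W_2(n_k,\sigma_k)\to W_2(n,\sigma)$. Lemma 7 with $B_k=X_k$ now shows that
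$$\int|y|^2d\sigma_k=\mathbb E|X_k|^2-2\,\mathbb E[X_k\cdot\xi_{n_k,\sigma_k}(X_k)]+W_2^2(n_k,\sigma_k)$$
converges to $\int|y|^2d\sigma$. Thus $\sigma_k\to\sigma$ in $W_2$. ∎

The next lemma is the dual form of the Hamilton–Jacobi hypercontractivity of Bobkov, Gentil and Ledoux [16]. We include a direct proof.

**Lemma 9.** Under LSI($\rho$), $M_\lambda(n)\le\frac\lambda{\lambda+\rho}S(n)$.

*Proof.* Let $\lambda>0$, $\sigma=J_\lambda n$ and $w=W_2(n,\sigma)$. For $\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and small $|s|$, put $\sigma^s=(\mathrm{id}+s\zeta)_\#\sigma$. Then $W_2(n,\sigma^s)\le w+|s|\|\zeta\|_{L^2(\sigma)}$ and
$$S(\sigma^s)-S(\sigma)=\int\big[U(x+s\zeta)-U(x)-\log\det(\mathrm{Id}+sD\zeta)\big]d\sigma .$$
Minimality of $\sigma$ gives
$$\Big|\int(\nabla U\cdot\zeta-\operatorname{div}\zeta)\,d\sigma\Big|\le\lambda w\|\zeta\|_{L^2(\sigma)}.$$
By the Riesz representation theorem, $I_x(\sigma)\le\lambda^2w^2$.

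The function $M(\lambda)=M_\lambda(n)$ is an infimum of affine functions. So it is concave and locally Lipschitz on $(0,\infty)$, and $M'=w^2/2$ wherever it is differentiable. Applying LSI($\rho$) to $\sigma$ gives
$$M\le\frac{\lambda^2w^2}{2\rho}+\frac{\lambda w^2}2=\frac{\lambda(\lambda+\rho)}\rho M'\qquad\text{for a.e. }\lambda .$$
Hence $(1+\rho/\lambda)M(\lambda)$ is nondecreasing. Since $M\le S(n)$, its limit at infinity is at most $S(n)$. ∎

*Proof of Theorem 1.* For $\lambda=0$, (1) is (7) with $\sigma=\mu_x$. Let $\lambda>0$. By Lemmas 7 and 8, $\sigma_t$ is $W_2$-continuous, and $S(\sigma_t)$, $w_t$ and $C_t$ are continuous. We will not need to differentiate $\sigma_t$.

Define
$$m(s)=\lambda^{-1}M_\lambda(n_s),\qquad u_t(s)=\tfrac12W_2^2(n_s,\sigma_t)+\lambda^{-1}S(\sigma_t).$$
Then $m$ is continuous, $m\le u_t$, and $m(t)=u_t(t)$. For fixed $t$, (7) says that $u_t''\le F(t,\cdot)$ in distributions, where
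$$F(t,s)=3E_s-H_s+S(\sigma_t)+\frac\kappa2W_2^2(n_s,\sigma_t)+\int A_s\cdot\xi_{n_s,\sigma_t}\,d\nu_s .$$

Since $0\le E\le H$, and $H_s$, $S(\sigma_t)$ and $W_2(n_s,\sigma_t)$ are bounded, we have $|F(t,s)|\le K(1+\sqrt{a_s})$ with $K$ independent of $s,t$. Whenever $a_s<\infty$, the function $F(\cdot,s)$ is continuous. For its last term, this is Lemma 7 with $(X_k,B_k)$ distributed as $(x,A_s(x,v))$ under $\nu_s$. In particular, $F$ is jointly measurable.

Because $u_t$ touches $m$ from above at $t$, for $h<t<T-h$ we have
$$\frac{m(t+h)+m(t-h)-2m(t)}{h^2}\le\frac{u_t(t+h)+u_t(t-h)-2u_t(t)}{h^2}\le\int_{-1}^1(1-|r|)F(t,t+hr)\,dr .$$
Multiply by a nonnegative $\chi\in C_c^\infty(0,T)$ and integrate in $t$. As $h\downarrow0$, the left side tends to $\int m\chi''$. The right side equals
$$\int_{-1}^1(1-|r|)\int\chi(s-hr)F(s-hr,s)\,ds\,dr,$$
which tends to $\int\chi(s)F(s,s)\,ds$ by dominated convergence. Thus $m''(t)\le F(t,t)$ in distributions.

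It follows that $m$ is a concave function plus a $C^1$ function, so it is locally Lipschitz on $(0,T)$. At each point of differentiability, the touching property gives $m'(t)=u_t'(t)=C_t$. Since $m$ and $C$ are continuous on $[0,T]$, we get $m\in C^1([0,T])$ and $m'=C$. Substituting $S(\sigma_t)=M_\lambda(n_t)-\frac\lambda2w_t^2$ into $C'_t\le F(t,t)$ proves (1).

To obtain (2), integrate (1), which is allowed because $C$ is continuous. Bound the last term by $w_t\sqrt{a_t}$, apply Cauchy–Schwarz in time and (8), and take the infimum over $A$. The final assertion follows from Lemma 9 and $S_t\le H_t$. ∎

## 5. Space-time logarithmic Sobolev inequalities

The remaining upper bounds all follow from one weighted inequality. Here $\|\cdot\|$ is the norm of $L^2(0,T)$.

**Proposition 10.** Assume LSI($\rho$). Let $\eta\ge0$ be Lipschitz on $[0,T]$, with $\eta(0)=\eta(T)=0$. Along every admissible path,
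$$2\rho\int_0^T\eta^2H\,dt\le\big(X+\sqrt3\,\omega Y\big)^2, \tag{9}$$
where
$$X=\big\|\eta\sqrt a+2|\eta'|\sqrt{2E}\big\|,\qquad Y=\big\|\eta\sqrt{2E}\big\| .$$

*Proof.* Let $\lambda>\kappa$. By (1), $H=S+E$ and Lemma 9,
$$C'_t+\frac\rho{\rho+\lambda}S_t\le2E_t+w_t\sqrt{a_t}-\frac{\lambda-\kappa}2w_t^2 .$$
Since $C$ is continuous and the other terms are integrable, we may test with $\eta^2$ by approximation. Using $|C|\le w\sqrt{2E}$ from (8), we get
$$\frac\rho{\rho+\lambda}\int\eta^2S_t\,dt\le Y^2+X\|\eta w\|-\frac{\lambda-\kappa}2\|\eta w\|^2\le Y^2+\frac{X^2}{2(\lambda-\kappa)} .$$
Take $\lambda=\kappa+\omega^2/s$ with $s>0$, so that $\rho+\lambda=(1+1/s)\omega^2$. Multiply by $2(\rho+\lambda)$ and add $2\rho\int\eta^2E=\rho Y^2\le(1+1/s)\omega^2Y^2$. This gives
$$2\rho\int\eta^2H\le(1+s)X^2+3(1+1/s)\omega^2Y^2. \tag{10}$$
Taking the infimum over $s$ proves (9). ∎

*Proof of Theorem 2.* Set
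$$r=\min\{\varepsilon T/4,\,1/\omega\},\qquad\eta(t)=\sin\Big(\frac\pi2\min\Big\{1,\frac tr,\frac{T-t}r\Big\}\Big).$$
Then $\int\eta^2=T-r$ and $2|\eta'|=\frac\pi r\sqrt{1-\eta^2}$ almost everywhere. By Cauchy–Schwarz and $2E\le i$,
$$X^2\le T\big(\langle a\rangle+\pi^2r^{-2}\langle i\rangle\big),\qquad Y^2\le T\langle i\rangle .$$

To remove the weight, let $B(t)=rt/T-\int_0^t(1-\eta^2)$. On $[0,T/2]$ both terms lie in $[0,r/2]$, and $B(T-t)=-B(t)$. So $|B|\le r/2$ and $B(0)=B(T)=0$. By (6),
$$\int\Big(1-\frac rT-\eta^2\Big)H=-\int B'H=\int BH'\le\frac{rT}2\sqrt{\langle a\rangle\langle i\rangle}.$$
Combining this with (10) for $s=\varepsilon/4$ gives
$$2\rho\Big(1-\frac\varepsilon4\Big)\langle H\rangle\le\Big(1+\frac\varepsilon4\Big)\Big(\langle a\rangle+\frac{\pi^2}{r^2}\langle i\rangle\Big)+\frac{15\omega^2}\varepsilon\langle i\rangle+\rho r\sqrt{\langle a\rangle\langle i\rangle}.$$
Since $\rho r\le\omega$, the last term is at most $\frac\varepsilon4\langle a\rangle+\frac{\omega^2}\varepsilon\langle i\rangle$. Also $r^{-2}\le\omega^2+16(\varepsilon T)^{-2}$. So the right side is at most
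$$\Big(1+\frac\varepsilon2\Big)\langle a\rangle+\Big(\frac{57\,\omega^2}{2\varepsilon}+\frac{198}{\varepsilon^2T^2}\Big)\langle i\rangle .$$
Now use $1+\frac\varepsilon2\le(1+\varepsilon)(1-\frac\varepsilon4)$ and $1-\frac\varepsilon4\ge\frac34$, and take the infimum over $A$. ∎

*Proof of Corollary 6.* The Hamiltonian flow is complete, because it conserves energy and $U$ is bounded below by a quadratic function. It preserves $\mu$.

First transport a density $f^2$ with $f\in C_c^\infty(\mathbb R^{2d})$. This gives an admissible path with $A=0$ and constant $H$. Apply (9) with $\eta=\sin(\pi t/T)$. By Cauchy–Schwarz and $\sin^2+\cos^2=1$,
$$\rho TH\le(4\pi^2T^{-2}+3\omega^2)\int_0^T2E_t\,dt .$$
Hence $\langle S\rangle=H-\langle E\rangle\le\big(1-\frac\rho{6\omega^2+8\pi^2T^{-2}}\big)H$.

Every density of finite entropy is a limit of such densities, both in $L^1$ and in the value of the entropy: truncate, mollify the square root, and normalize. The bound passes to the limit by lower semicontinuity of $S$ and Fatou's lemma. Convexity of $S$ finishes the proof. ∎

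## 6. Proof of Theorem 3

We use the forward–backward interpolation of Neveu [17], introduced in the kinetic setting in [3]. We pair it with a time-dependent exponent whose derivative is the weight $\eta^2$ in (9).

**Step 1: the path.** Fix $T>0$ and $p>1$. Put $q-1=e^{\psi(T)}(p-1)$ and $q'=q/(q-1)$. By positivity, duality and approximation, it suffices to prove
$$Z:=\int h\,\mathcal P_Tf\,d\mu\le\|f\|_p\|h\|_{q'}$$
for $f,h$ bounded above and below by positive constants, with $\int f\,d\mu=1$.

Set $f_t=\mathcal P_tf$ and $h_t=P_{T-t}h$. These obey the same bounds and are continuous in $L^1(\mu)$. By Hörmander's theorem they are smooth for $0<t<T$, where they solve the Kolmogorov equations
$$(\partial_t+\mathcal L_a)f_t=\gamma\mathcal L_sf_t,\qquad(\partial_t+\mathcal L_a)h_t=-\gamma\mathcal L_sh_t .$$
The probability densities $g_t=f_th_t/Z$ therefore solve the controlled equation with
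$$A_t=\gamma(\nabla_v\log h_t-\nabla_v\log f_t).$$

Let $\alpha_t$ and $\beta_t$ be the $L^2(g_t\mu)$ norms of $\nabla_v\log f_t$ and $\nabla_v\log h_t$, respectively. The entropy balance for $f_t$ and the boundedness of $h$ give $\int_0^T\alpha_t^2\,dt<\infty$.

The function $h_t\log h_t$ is bounded, and
$$(\partial_t+\mathcal L_a+\gamma\mathcal L_s)(h_t\log h_t)=\gamma|\nabla_vh_t|^2/h_t\ge0 .$$
Apply Itô's formula to it along the process started from $f\mu$, on compact subintervals of $(0,T)$. Remove the localization by bounded and monotone convergence, and reach the endpoints by $L^1$ continuity. This yields
$$\int g_T\log h\,d\mu-\int g_0\log h_0\,d\mu=\gamma\int_0^T\beta_t^2\,dt<\infty. \tag{11}$$
Thus the path is admissible. With $N=\alpha+\beta$, the triangle inequality and (6) give
$$\sqrt a\le\gamma N,\qquad\sqrt{2E}\le\sqrt i\le N,\qquad H'=\gamma(\beta^2-\alpha^2). \tag{12}$$

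**Step 2: reduction to a weighted inequality.** Let $\theta:[0,T]\to(0,1)$ be $C^1$, with $\theta(0)=1-1/p$ and $\theta(T)=1-1/q$. The Gibbs variational inequality gives
$$\int g_0\log f\,d\mu\le\frac{H_0}p+\log\|f\|_p,\qquad\int g_T\log h\,d\mu\le\frac{H_T}{q'}+\log\|h\|_{q'} .$$
Also $\log Z=\int g_0\log f\,d\mu+\int g_0\log h_0\,d\mu-H_0$. By (11) and (12),
$$\begin{aligned}
\log\frac Z{\|f\|_p\|h\|_{q'}}&\le\theta(T)H_T-\theta(0)H_0-\gamma\int\beta^2\\
&=\int\theta'H-\gamma\int\big(\theta\alpha^2+(1-\theta)\beta^2\big)\\
&\le\int\theta'H-\gamma\int\theta(1-\theta)N^2 .
\end{aligned}\tag{13}$$
The last step uses $\theta\alpha^2+(1-\theta)\beta^2-\theta(1-\theta)N^2=(\theta\alpha-(1-\theta)\beta)^2$.

**Step 3: choice of $\theta$.** Let $z(t)=1-e^{-\Gamma\min\{t,T-t\}/2}$. Then
$$z(0)=z(T)=0,\qquad\Gamma z+2|z'|=\Gamma\ \text{ a.e.},\qquad\Lambda\int_0^Tz^2=\psi(T).$$
Define $\theta$ by $\theta'=\Lambda z^2\theta(1-\theta)$ and $\theta(0)=1-1/p$. The ratio $\theta/(1-\theta)$ grows from $p-1$ to $e^{\psi(T)}(p-1)$. Hence $\theta(T)=1-1/q$, as required.

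Put $b=\sqrt{\Lambda\theta(1-\theta)}$ and $\eta=bz$, so that $\eta^2=\theta'$ and $\eta\le b$. We have $2|b'|=\Lambda z^2|1-2\theta|\,b\le\Lambda b$. Also $\Lambda\le\rho/(4\omega)\le\omega/4$, so $\gamma+\Lambda\le\Gamma$. Therefore
$$\gamma\eta+2|\eta'|\le b\big((\gamma+\Lambda)z+2|z'|\big)\le\Gamma b .$$
By (9), (12) and $\frac14+\sqrt3<2$,
$$2\rho\int\theta'H\le(\Gamma+\sqrt3\,\omega)^2\int b^2N^2\le(\gamma+2\omega)^2\Lambda\int\theta(1-\theta)N^2=2\rho\gamma\int\theta(1-\theta)N^2 .$$
So the right side of (13) is nonpositive. This proves (3).

**Step 4: consequences.** For a bounded density, $\log\|g\|_p=(p-1)\operatorname{Ent}(g)+o(p-1)$ as $p\downarrow1$. So (3) gives the entropy bound in (4) for bounded $g$. Truncation and lower semicontinuity extend it to all densities.

For the Rényi bound, take $p=1+(q-1)e^{-\psi(t)}$. Then (3) reads $R_q(\mathcal P_tg)\le\frac qp e^{-\psi(t)}R_p(g)$, and $R_p\le R_q$.

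Finally, direct integration gives $\psi(t)\ge\Lambda t-6\Lambda/\Gamma$. With $y=\gamma/\omega$,
$$\frac\Lambda\Gamma\le\frac{2y}{(y+2)^2(y+\frac14)}\le\frac{2y}{4y^2+5y+1}\le\frac29 .$$
Since $e^{4/3}<4$, this proves the first part of (5). The second follows from $\psi(t)\asymp\Lambda t\min\{1,\Gamma^2t^2\}$. ∎

## 7. Proof of Theorem 4

Theorems 2 and 3 give (a)⇒(b) and (a)⇒(c). Static paths give (b)⇒(a).

**(c)⇒(d).** Interpolate with $\|\mathcal P_t\|_{1\to1}\le1$ by the Riesz–Thorin theorem. For $0<s<1$ this gives $\|\mathcal P_t\|_{p_s\to q_s}\le1$, where $1-1/p_s=s(1-1/p)$ and $1-1/q_s=s(1-1/q)$. Letting $s\downarrow0$ as in Step 4 above, we obtain
$$\operatorname{Ent}(\mathcal P_tg)\le\frac{1-1/p}{1-1/q}\operatorname{Ent}(g)\le\Big(1-\frac1p+\frac1q\Big)\operatorname{Ent}(g). \tag{14}$$

**(d)⇒(a).** Let $n_0=f^2\mu_x$ be a probability measure with $f\in C_c^\infty(\mathbb R^d)$, and put $I=I_x(n_0)>0$. Consider the Langevin path $g_s=\mathcal P_s(f^2)$, for which $H_0=S(n_0)$. Set $\ell(s)=\int_0^s\sqrt{2E_r}\,dr$.

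The function $D(s)=\frac12W_2^2(n_s,n_0)$ satisfies $D(0)=0$, and $D'\le\sqrt{2D}\sqrt{2E}$ by (8). Hence $W_2(n_s,n_0)\le\ell(s)$.

Apply (7) to the static path $n_0$ with target $\sigma=n_s$. This is the classical HWI inequality, and it gives
$$S(n_0)-S(n_s)\le\sqrt I\,\ell(s)+\frac\kappa2\ell(s)^2=:\frac{y(s)}2 .$$
The left side equals $H_0-H_s+E_s$. Therefore
$$2(H_0-H_s)+2E_s\le y(s). \tag{15}$$

Since $H_s\le H_0$, (15) gives $\ell'\le\sqrt y$ almost everywhere. Also $(\sqrt I+\kappa\ell)^2=I+\kappa y$. So
$$y'=2(\sqrt I+\kappa\ell)\,\ell'\le2\sqrt{y(I+\kappa y)},\qquad y(0)=0 .$$
For $\varepsilon>0$, the function $u=\sqrt{y+\varepsilon}$ thus satisfies $u'\le\sqrt{I+\kappa u^2}$. Integrating and letting $\varepsilon\downarrow0$ gives $y(t)\le I\sinh^2(\sqrt\kappa\,t)/\kappa$. By (d) and (15),
$$\delta\,S(n_0)\le H_0-H_t\le\frac{\sinh^2(\sqrt\kappa\,t)}{2\kappa}\,I_x(n_0).$$
This is the claimed LSI. ∎

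## 8. Proof of Theorem 5

All three assertions are invariant under the scaling
$$(x,t,\gamma,\rho,\kappa)\mapsto(sx,\,st,\,\gamma/s,\,\rho/s^2,\,\kappa/s^2).$$
We use three examples. The first is essentially that of [1, Remarks 5.3 and 6.4].

### The Gaussian

Let $U=\rho x^2/2$. The static path $\mathcal N(1,1/\rho)$ has $H=\rho/2$ and $a=\rho^2$. So $K_1\ge1/(2\rho)$.

For $\gamma\ge0$, the dynamics started from this law has $\nu_t=\mathcal N(x_t,1/\rho)\otimes\mathcal N(v_t,1)$, where
$$\dot x=v,\qquad\dot v=-\rho x-\gamma v,\qquad(x_0,v_0)=(1,0).$$
Here $H=(\rho x^2+v^2)/2$, $i=v^2$ and $H'=-\gamma v^2$. Thus $|x_t|\le1$ and $v_t^2\le\rho$. The equation for $v$ also gives $|v_t|\le\rho\min\{t,1/\gamma\}$.

For $\gamma=0$ the path has zero action, so $K_2\ge\max\{T^{-2},\rho\}/(2\rho)$. For $\gamma>0$,
$$1-H_t/H_0\le2\rho\gamma t\min\{t^2,\gamma^{-2},\rho^{-1}\}\le2\rho t^2. \tag{16}$$
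Together with (14), these bounds prove the theorem whenever $\kappa/\rho$ is bounded by a fixed universal constant.

It remains to treat large $\kappa/\rho$. We must show that $K_2\gtrsim\kappa/\rho$ in (i), that $\frac1p-\frac1q\lesssim\rho\gamma t/\kappa$ in (ii), and that (iii) holds.

### A distant shallow well: (i) and (ii)

Scale so that $\kappa=1$. Then $b=e^2\rho$ is small, and we may assume $b\le10^{-3}$. Let
$$U(x)=\frac b2x^2-\cos x .$$
Then $U''\ge-1$. By the Holley–Stroock lemma [18], a perturbation of oscillation 2 reduces the LSI constant by at most a factor $e^2$. So $U\in\mathcal U$.

Choose $x_*\in2\pi\mathbb Z$ with $\frac1{20b}\le x_*\le\frac1{10b}$, and put
$$\mathcal E(x,v)=U(x)-U(x_*)+\frac{v^2}2 .$$
For $|x-x_*|\le\pi$ we have $\frac b2|x^2-x_*^2|<\frac13$. So on this strip, $\mathcal E$ differs from $1-\cos x+v^2/2$ by less than $\frac13$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,\frac23]$ and to 0 on $[1,\infty)$. Define $u=\mathbf 1_{\{|x-x_*|\le\pi\}}\,\chi(\mathcal E)$. Then:

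- $u$ is smooth and $\mathcal L_au=0$, because $\mathcal E>1$ near the edges of the strip;
- $u$ is supported in $Q=\{|x-x_*|\le\pi,\ |v|\le2\}$, and $|\partial_vu|\lesssim1$;
- $u=1$ on $\{|x-x_*|\le\frac12,\ |v|\le\frac12\}$.

The density of $\mu$ varies by a bounded factor on $Q$. So $g=u^2/\int u^2d\mu$ satisfies $I_v(g)\lesssim1$. On the other hand, $\mu_x\le e^2\mathcal N(0,1/b)$. By Jensen's inequality and the Gaussian tail bound,
$$\operatorname{Ent}(g)\ge-\log\mu(Q)\ge\frac b2(x_*-\pi)^2-2\gtrsim\frac1\rho$$
once $\rho$ is below a universal constant. The constant path $g$ has zero action, so $K_2\gtrsim1/\rho$. This proves (i).

For (ii), let $f=(g+\varepsilon)^{1/p}$ and $f_s=\mathcal P_sf$. Since $g\in C_c^\infty$ and $\mathcal L_ag=0$, integration by parts gives
$$\frac d{ds}\int g\log f_s\,d\mu=\gamma\int\big(g|\partial_v\log f_s|^2-\partial_vg\,\partial_v\log f_s\big)d\mu\ge-\frac\gamma4I_v(g).$$
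By the Gibbs inequality and $\|f_t\|_q\le\|f\|_p$,
$$\frac1p\operatorname{Ent}(g)-\frac{\gamma t}4I_v(g)\le\int g\log f_t\,d\mu\le\frac1q\operatorname{Ent}(g)+\frac1p\log(1+\varepsilon).$$
Letting $\varepsilon\downarrow0$ gives $\frac1p-\frac1q\lesssim\rho\gamma t$. This proves (ii).

### A double well: (iii)

Let $\phi$ be the standard Gaussian density. For $m\ge1$, let $\mu_x$ have density
$$r(x)=\tfrac12\big(\phi(x-m)+\phi(x+m)\big).$$
Then $U=x^2/2-\log\cosh(mx)+\text{const}$, so $U''\ge-\kappa_m$ with $\kappa_m=m^2$.

The Bobkov–Götze criterion [19] states that an even positive density $r$ satisfies an LSI whose inverse constant is at most a universal multiple of
$$\sup_{x>0}\ \tau(x)\log\frac1{\tau(x)}\int_0^x\frac{dy}{r(y)},\qquad\tau(x)=\mu_x([x,\infty)).$$
We bound this using $1/r(y)\lesssim e^{(y-m)^2/2}$ and $\int_0^ue^{s^2/2}ds\le2e^{u^2/2}/u$.

- For $x\le m+1$, the integral is $\lesssim e^{m^2/2}/m$, and $\tau\log(1/\tau)\le1/e$.
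- For $x=m+u$ with $u\ge1$, we have $\tau\le\phi(u)/u<1/e$, so $\tau\log(1/\tau)\lesssim ue^{-u^2/2}$. The integral is $\lesssim e^{m^2/2}/m+e^{u^2/2}/u$.

So the supremum is $\lesssim e^{m^2/2}/m$. Hence LSI($\rho_m$) holds with $\rho_m=c_1me^{-m^2/2}$, for a universal $c_1>0$. The ratio $\kappa_m/\rho_m$ takes every sufficiently large value. By scaling, we may assume $(\rho,\kappa)=(\rho_m,\kappa_m)$. Then $r(0)\asymp\rho/\sqrt\kappa$.

For the stationary process with any friction, and any smooth $F$ with bounded derivative,
$$\mathbb E|F(X_t)-F(X_0)|\le\int_0^t\mathbb E|F'(X_s)V_s|\,ds\le t\int|F'|\,r\,dx .$$
Let $F$ be a nondecreasing approximation of $\mathbf 1_{\{x>0\}}$. In the limit, $\mathbb P_\mu(X_0>0>X_t)\le t\,r(0)$. This is the flux bound of transition state theory.

Take $g=2\cdot\mathbf 1_{\{x>0\}}$, whose entropy is $\log2$. For $t\le1/(20\,r(0))$, the law $(\mathcal P_tg)\mu$ gives mass at most $1/10$ to $\{x<0\}$. By the data processing inequality,
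$$\operatorname{Ent}(\mathcal P_tg)\ge\log2+\tfrac1{10}\log\tfrac1{10}+\tfrac9{10}\log\tfrac9{10}>\tfrac12\log2 .$$
Since $1/r(0)\asymp\sqrt{\rho+\kappa}/\rho$, this proves (iii). ∎
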